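\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{enumitem,microtype,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cE}{\mathcal E}

\title{A short proof of the degree thresholds for even cycle residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Chu, Kashima, Maezawa, and Park proved that, for $k\ge4$, the cycle lengths of a bipartite graph of minimum degree at least $k$ cover all even residues modulo $2k$ except possibly $2$, and they determined the end-blocks of the graphs that miss this residue. They deduced that minimum degree $2k-1$ forces the same residues in an arbitrary graph. We give a short proof of the bipartite theorem that assumes only elementary facts about blocks. The main tool is a lemma on paths from a vertex set to a fixed vertex, in which a path is measured by the number of its vertices in one color class. The lemma is proved by a direct induction and replaces the admissible path theorem of Chiba, Ota, and Yamashita. No reduction to $3$-connected graphs is needed.
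\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or multiple edges. We call a cycle an \emph{$(r\bmod m)$-cycle} if its length is congruent to $r$ modulo $m$.

Dean conjectured that minimum degree $m\ge3$ forces a $(0\bmod m)$-cycle. Chen and Saito~\cite{CS} settled the case $m=3$, Dean, Lesniak, and Saito~\cite{DLS} the case $m=4$, and Luo, Ma, and Zhao~\cite{LMZ} all cases with $m\ge6$. According to~\cite{CKMP}, Sieniawski has announced a proof for $m=5$. Chu, Kashima, Maezawa, and Park~\cite{CKMP} showed that degree $m-1$ is enough when $m$ is even. They derived this from a theorem on bipartite graphs, of which we give a simpler proof.

Liu and Ma~\cite{LM} found $k-1$ cycles of consecutive even lengths in every bipartite graph of minimum degree at least $k$. Covering all even residues modulo $2k$ takes one more cycle, and this cycle does not always exist. For $2\le t\le k<N$, let $H_{k,N;t}$ consist of $K_{k,N-1}$ and a further vertex adjacent to $t$ vertices of a part of size $k$, and put
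\[\cE_k=\{K_{k,k}\}\cup\{H_{k,N;t}:2\le t\le k<N\}.\]
These graphs contain $K_{k,k}$ and have a color class of size $k$, so their cycle lengths are precisely $4,6,\dots,2k$. Bai, Grzesik, Li, and Prorok~\cite{BGLP} obtained the additional cycle for $k\ge4$ when the graph is $2$-connected and is not $K_{k,N}$. Luo, Ma, and Zhao~\cite{LMZ} obtained it for $k\ge7$ when some end-block lies outside $\cE_k$. Here an \emph{end-block} is a block containing at most one cut-vertex of the graph. The main theorem of~\cite{CKMP} covers every $k\ge4$ with no connectivity assumption.

\begin{theorem}[Chu--Kashima--Maezawa--Park~\cite{CKMP}]\label{thm:main}
For $k\ge4$, a bipartite graph $G$ with $\delta(G)\ge k$ satisfies exactly one of the following.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=9mm]
\item For each even integer $r$, there is an $(r\bmod 2k)$-cycle in $G$.
\item All end-blocks of $G$ are isomorphic to graphs in $\cE_k$, and no other block of $G$ contains a $(2\bmod 2k)$-cycle.
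\end{enumerate}
\end{theorem}

A maximum cut transfers this to arbitrary graphs. Together with earlier results for the moduli $3$ and $4$, this gives the second theorem of~\cite{CKMP}.

\begin{theorem}[Chu--Kashima--Maezawa--Park~\cite{CKMP}]\label{thm:general}
If $k\ge2$ and $r\not\equiv2\pmod{2k}$ is even, then every graph $G$ with $\delta(G)\ge2k-1$ contains an $(r\bmod 2k)$-cycle.
\end{theorem}

As noted in~\cite{CKMP}, the graphs $K_{k-1,N}$ and $K_{2k-1}$ show that neither degree bound can be lowered.

The proofs in~\cite{BGLP,CKMP,LMZ} rest on a theorem that provides paths between two given vertices with lengths in arithmetic progression. It was proved for bipartite graphs by Liu and Ma~\cite{LM}, for all graphs by Gao, Huo, Liu, and Ma~\cite{GHLM}, and with an exceptional vertex by Chiba, Ota, and Yamashita~\cite{COY}, each time by a long case analysis. We do not assume it. Instead, we let the paths start anywhere in a set that may meet \emph{both} color classes, and we count their vertices in one class rather than their edges. The resulting statement, Lemma~\ref{lem:paths}, has a short inductive proof. It also shortens the application, since complete bipartite graphs with a missing edge no longer have to be considered. Our second change is to use a cycle with connected complement in place of a shortest cycle. Table~\ref{tab:comparison} compares the two proofs.

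\begin{table}[htbp]
\centering
\small
\begin{tabular}{@{}p{24mm}p{68mm}p{55mm}@{}}
\toprule
Step & Proof in~\cite{CKMP} & This paper\\
\midrule
Paths & Quoted from~\cite{COY} & Proved in Lemma~\ref{lem:paths}\\[3pt]
Connectivity & Reduction to two types of essentially $3$-connected graphs; two lemmas from~\cite{BGLP} & Only $2$-connectivity is used\\[3pt]
Four-cycles & $K_{s,t}$ or $K_{r,r}$ minus an edge; two auxiliary graphs & $K_{s,t}$ only; one auxiliary graph\\[3pt]
Longer cycles & Three claims on the components outside a shortest cycle; separate argument for $k=4$ & One component; one argument for all $k\ge4$\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:comparison}
\end{table}

Several ingredients come from earlier work. Induction on rooted graphs with contraction at a root is used in~\cite{LM,GHLM}, and carrying an exceptional vertex through such an induction is from~\cite{COY}. Treating one vertex at a time is in the spirit of a method of Mader, which Diwan~\cite{Diwan} applied to weighted cycles. Our choice of a non-separating cycle is that of Thomassen and Toft~\cite{TT}; such cycles were applied to cycle lengths in~\cite{BV,Fan,LM}, and the bound in Lemma~\ref{lem:cycle} is modeled on a similar bound for odd cycles in~\cite{LM}. Extremal complete bipartite subgraphs are used in~\cite{LM,BGLP,CKMP}. From~\cite{CKMP} we keep the device of letting a vertex with several neighbors in that subgraph serve at either end of a path, the use of two arcs of a cycle whose lengths differ by four, and the final deductions.

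Section~\ref{sec:preliminaries} fixes the terminology. Section~\ref{sec:paths} contains the path lemma, and Section~\ref{sec:cycles} turns its paths into cycles. Theorems~\ref{thm:main} and~\ref{thm:general} are deduced in Section~\ref{sec:main-proofs}.

\section{Preliminaries}\label{sec:preliminaries}

We use $N_G(v)$, $d_G(v)$, and $\delta(G)$ for neighborhood, degree, and minimum degree. A \emph{leaf} is a vertex of degree one. The graph $G+xy$ has vertex set $V(G)$ and edge set $E(G)\cup\{xy\}$.

Every bipartite graph comes with a proper coloring in black and white. The \emph{weight} of a path or cycle is the number of its black vertices. An \emph{$n$-run} is a family of $n$ paths, or of $n$ cycles, whose weights are consecutive integers. The length of a cycle is twice its weight, so a $k$-run of cycles represents every even residue modulo $2k$.

A \emph{path from $A$ to $y$} starts at a vertex of the set $A$ and ends at $y$. We stress that its internal vertices may also belong to $A$.

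\begin{definition}
Let $H$ be a bipartite graph, $y\in V(H)$, and $A\subseteq V(H)\setminus\{y\}$. The triple $(H,A,y)$ is a \emph{network} if adding a new vertex with neighborhood $A\cup\{y\}$ to $H$ produces a $2$-connected graph. Put
\[d_H^A(v)=\begin{cases}d_H(v)+1&\text{if }v\in A,\\ d_H(v)&\text{otherwise.}\end{cases}\]
A vertex $v\ne y$ of a network is \emph{$n$-deficient} if $d_H^A(v)\le n$.
\end{definition}

Equivalently, $(H,A,y)$ is a network if $H$ is connected, $A$ is nonempty, and for every $v\in V(H)$ each component of $H-v$ meets $A\cup\{y\}$. In particular, if $H$ is $2$-connected, then every nonempty $A\subseteq V(H)\setminus\{y\}$ gives a network.

The following results are not used for Theorem~\ref{thm:main}. As in~\cite{CKMP}, they supply the cases $k=2,3$ of Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:small}
A graph of minimum degree at least three contains
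\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=9mm]
\item a $(0\bmod4)$-cycle \textnormal{(Dean--Lesniak--Saito~\cite{DLS})};
\item a $(0\bmod3)$-cycle \textnormal{(Chen--Saito~\cite{CS})};
\item a $(1\bmod3)$-cycle or an induced Petersen graph \textnormal{(Lu--Yu~\cite{LY})}.
\end{enumerate}
\end{theorem}

\section{Runs of paths in networks}\label{sec:paths}

The induction below deletes a vertex $w$ of $A$. If $A$ spans an edge, this costs one unit of degree and gains one path. If $A$ is independent, the neighbors of $w$ join $A$ and nothing is lost.

\begin{lemma}\label{lem:paths}
Let $n\ge1$, and let $(H,A,y)$ be a network with at most one $n$-deficient vertex. Then $H$ has an $n$-run of paths from $A$ to $y$, or $H$ is a path of length at most two joining $y$ to an $n$-deficient vertex.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$, for all $n$ at once. A single path is a $1$-run, so let $n\ge2$. A leaf other than $y$ lies in $A$ and is $n$-deficient. Hence there is at most one such leaf.

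\medskip
\noindent\textbf{Case 1.} $H$ is not $2$-connected.

If $H$ is a tree, then it is a path from $y$ to the $n$-deficient vertex, and we may assume that its length is at least three. The degree condition gives $n=2$ and $A=V(H)\setminus\{y\}$, so the subpaths of lengths one and three ending at $y$ form the required run.

Otherwise, choose a $2$-connected block $B$ at maximum distance from $y$, and let $q$ be its vertex nearest to $y$. The component $D$ of $H-q$ containing $B-q$ avoids $y$, so it meets $A$. By the choice of $B$, it arises from $B-q$ by attaching trees. As $D$ contains at most one leaf of $H$, either $D=B-q$, or $D$ consists of $B-q$ and one pendant path $R$ from the $n$-deficient vertex to some $p\in V(B-q)$.

If $A$ meets $B-q$, apply induction to $(B,A\cap V(B-q),q)$. If not, then $R$ exists and starts in $A$; apply induction to $(B,\{p\},q)$ and put $R$ in front of each path. Induction applies because only $p$ can be $n$-deficient in the new network when $R$ exists, and no vertex of $B-q$ loses a neighbor when it does not. Appending a fixed shortest $(q,y)$-path gives the required run.

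\medskip
\noindent\textbf{Case 2.} $H$ is $2$-connected.

We choose a vertex $w\in A$, a set $A'$, and an integer $n'\ge1$ as follows.
\begin{itemize}[leftmargin=7mm]
\item Suppose that $A$ spans an edge. Let $w$ be its black end, and put
\[A'=A\cap N_H(w),\qquad n'=n-1.\]
A path $P$ from $A'$ to $y$ in $H-w$ gives two paths from $A$ to $y$, namely $P$ and $wP$, whose weights differ by one.
\item Suppose that $A$ is independent. If $A$ is entirely black, then the numbers of black and white vertices have the same difference on all paths from $A$ to $y$, so exchanging the colors does not affect the conclusion. We may therefore choose a white vertex $w\in A$. Put
\[A'=(A\cup N_H(w))\setminus\{w,y\},\qquad n'=n.\]
For a path $P$ from $A'$ to $y$ in $H-w$, either $P$ or $wP$ is a path from $A$ to $y$, and it has the same weight as $P$.
\end{itemize}
With either choice, it suffices to find an $n'$-run of paths from $A'$ to $y$ in $H-w$. Also, $A'$ contains a neighbor $u$ of $w$, and
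\begin{equation}\label{eq:degree}
d_{H-w}^{A'}(v)-n'\ge d_H^A(v)-n\qquad\text{for all }v\in V(H)\setminus\{w,y\}.
\end{equation}
Indeed, with the first choice no vertex both loses a neighbor and leaves $A$. With the second, a vertex $v\ne y$ that loses a neighbor lies in $A'\setminus A$.

Add to the connected graph $H-w$ a vertex $x$ with neighborhood $A'\cup\{y\}$. All edges at $x$ lie in one $2$-connected block; let $H'$ be this block with $x$ removed. Then $(H',A',y)$ is a network. Each component $K$ of $H-w-V(H')$ has exactly one neighbor $b$ in $H'$, so its neighbors in $H-V(K)$ are $b$ and $w$.

Suppose that some such $K$ contains no $n$-deficient vertex of $(H,A,y)$, and let $J=H[V(K)\cup\{b,w\}]$. Since $J+bw$ is $2$-connected and $w\in A$, the triple $(J,A\cap V(J-b),b)$ is a network, and only $w$ can be $n$-deficient in it. It is smaller than $H$ because $|V(H')|\ge2$. As $K$ avoids $A'$, inequality~\eqref{eq:degree} gives each vertex of $K$ at least two neighbors in $J-w$, so $|V(J)|\ge4$. Induction yields an $n$-run in this network, to which we append a fixed $(b,y)$-path of $H'$.

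We may thus assume that either $H'=H-w$, or there is exactly one component $K$ and it contains the $n$-deficient vertex of $(H,A,y)$. By~\eqref{eq:degree}, the only possible $n'$-deficient vertex of $(H',A',y)$ is the $n$-deficient vertex of $(H,A,y)$ in the first situation, and $b$ in the second. By induction we are done, unless $H'$ is a path of length at most two from $y$ to its $n'$-deficient vertex $z$.

In that event, the vertices of $H'-z$ are not $n$-deficient in $(H,A,y)$ and have no neighbors outside $V(H')\cup\{w\}$. Since $d_H(y)\ge2$, the vertex $y$ is adjacent to $w$. Hence $u$ and $y$ are distinct vertices of $H'$ of the same color, and $H'$ is a path $uvy$ with $u=z$. The vertex $v$ has the color of $w$, so $d_H(v)=2$. This forces $n=2$ and $v\in A$, and the paths $vy$ and $wuvy$ form the required run.
\end{proof}

\section{Runs of cycles in $2$-connected bipartite graphs}\label{sec:cycles}

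In this section $k\ge4$, the graph $G$ is $2$-connected and bipartite, and every vertex of $G$ other than a fixed vertex $c$ has degree at least $k$.

\begin{lemma}\label{lem:cycle}
There is a cycle $C$ in $G-c$ such that $W=G-V(C)$ is connected and every vertex of $C$ has at least two neighbors in $W$. Moreover, if $C$ has length at least six, then every vertex $v\ne c$ of $W$ that is not a cut-vertex of $W$ has at most one neighbor on $C$.
\end{lemma}

\begin{proof}
Since $\delta(G-c)\ge3$, there is a cycle $C$ in $G-c$. Choose it so that the component $W$ of $G-V(C)$ containing $c$ has as many vertices as possible. Shortening $C$ along a chord cannot make $W$ smaller, so we may take $C$ to be induced.

Let $p\in V(C)$ have a neighbor in $W$. Then $G-V(W)-p$ is a forest, since deleting a cycle of this graph from $G$ would leave $W$ and $p$ in one component. If $G-V(C)$ had another component $D$, then each vertex of $D$ would have at most one neighbor on the path $C-p$. This would give $\delta(D)\ge k-2\ge2$, which is impossible in a forest. Thus $W=G-V(C)$, and each vertex of $C$ has at least $k-2\ge2$ neighbors in $W$.

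Let $C$ have length $2\ell\ge6$, and suppose that a vertex $v$ as in the statement has two neighbors on $C$. A shortest arc between them forms with $v$ a cycle $C'$ in $G-c$ of length at most $\ell+2<2\ell$. The graph $W-v$ is connected and contains a neighbor of every vertex of $C$. Hence $G-V(C')$ is connected and larger than $W$, a contradiction.
\end{proof}

Fix $C$ and $W$ as in Lemma~\ref{lem:cycle}.

\subsection{The case where $C$ has length four}

\begin{lemma}\label{lem:four}
If $C$ has length four and both color classes of $G$ have more than $k$ vertices, then $G$ has a $k$-run of cycles.
\end{lemma}

\begin{proof}
Among the complete bipartite subgraphs $F$ of $G$ with parts $S,T$ satisfying $2\le|S|\le|T|$, choose one that maximizes first $s=|S|$ and then $|T|$. If $|T|=2$, take $F=C$. As $F$ has cycles of weights $2,\dots,s$, we may assume that $s\le k$. The choice of $F$ implies the following.
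\begin{equation}\label{eq:core}\tag{$\ast$}
\parbox{0.86\linewidth}{A vertex outside $F$ has at most $s$ neighbors in $F$, and it is adjacent neither to all of $S$ nor to all of $T$.}
\end{equation}
For a component $Q$ of $G-V(F)$, put $m(Q)=s-1$ if all neighbors of $Q$ in $F$ lie in one part and that part has exactly $s$ vertices. Put $m(Q)=s$ otherwise. By~\eqref{eq:core}, each vertex of $Q$ has at most $m(Q)$ neighbors in $F$. Call $Q$ \emph{small} if it contains $c$ and has at most two vertices. At most one vertex of each color lies in a small component.

\begin{claim}\label{cl:component}
Some component $Q$ of $G-V(F)$ satisfies $m(Q)=k$, or satisfies $m(Q)\ge2$ and is not small.
\end{claim}

\begin{proof}
If $s=2$, a vertex of $T\setminus\{c\}$ has at least two neighbors outside $F$, and one of them lies in a component $Q$ that is not small. Either $|T|>2$, or $Q=W$ has neighbors in both parts. In both cases $m(Q)=2$.

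If $s\ge3$, any component that is not small will do, so suppose that there is none. Since both color classes have more than $k$ vertices, we get $s=k$, and $Q=G-V(F)$ is a small component with a vertex of the color of $S$. If $|T|=k$, it also has a vertex of the color of $T$. Each of these vertices has a neighbor in $F$ because $\delta(G)\ge2$. Hence $m(Q)=k$.
\end{proof}

Take $Q$ as in Claim~\ref{cl:component}, and let $m=m(Q)$. If $Q$ has neighbors in both parts of $F$, put $X=S$ and $Y=T$. Otherwise, let $X$ consist of one neighbor of $Q$ in $F$, and let $Y$ be the rest of the part containing it. As $G$ is $2$-connected, $Q$ has neighbors in both $X$ and $Y$. Name the colors so that $Y$ is white.

Form $H$ from $Q$ by adding a white vertex $y$ adjacent to the vertices that have a neighbor in $Y$, and let
\[A=\{v\in V(Q): v\text{ has a neighbor in }X\text{ or has }m\text{ neighbors in }F\}.\]
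For $v\in V(Q)$, every component of $Q-v$ contains a vertex with a neighbor in $F$, and that vertex lies in $A$ or is adjacent to $y$. Thus $(H,A,y)$ is a network.

Let $v\in V(Q)\setminus\{c\}$ have $j$ neighbors in $F$. Then $d_H^A(v)\ge k$ if $j=0$, and $d_H^A(v)\ge k-j+1$ if $0<j<m$. If $j=m$, then $v$ lies in $A$ and also has a neighbor in $Y$, by~\eqref{eq:core} when $X=S$ and by $m\ge2$ when $|X|=1$. In all cases $d_H^A(v)\ge k-m+2$. Therefore $H$ has a $(k-m+1)$-run of paths from $A$ to $y$: this is trivial if $m=k$, and otherwise it follows from Lemma~\ref{lem:paths}, since $Q$ is not small.

Consider a path of this run, with first vertex $a$. Replacing $y$ by a suitable $t\in Y$ gives an $(a,t)$-path $P$ in $G$ of the same weight. By the definition of $A$ and since $m\ge2$, the vertex $a$ has a neighbor $a'\ne t$ in $F$. We check that $F$ has $(a',t)$-paths of all weights $1,\dots,m$. Both parts of $F$ have at least $m$ vertices, which suffices if $a'$ is black. If $a'$ is white, we need the white part to have more than $m$ vertices. When $|X|=1$, this holds by the definition of $m$. When $X=S$, the black vertex $a\in A$ has $m$ neighbors in $T$, so $|T|>m$ by~\eqref{eq:core}.

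Closing $P$ with the edge $aa'$ and these paths adds $1,\dots,m$ to its weight, as $t$ is white. Doing so for every path of the run gives cycles of $(k-m+1)+m-1=k$ consecutive weights.
\end{proof}

\subsection{The case where $C$ has length at least six}

\begin{lemma}\label{lem:six}
If $C$ has length $2\ell\ge6$, then $G$ has a $k$-run of cycles.
\end{lemma}

\begin{proof}
If $W$ has a cut-vertex, choose an end-block $B$ of $W$, with cut-vertex $b$, such that $c\notin V(B-b)$. Otherwise put $B=W$ and $b=c$. By Lemma~\ref{lem:cycle}, the graph $B-b$ is nonempty and each of its vertices has degree at least $k-1$ in $B$. In particular, $B$ is $2$-connected.

Since $G-b$ is connected, some $u\in V(B-b)$ has a neighbor $x$ on $C$. Let $x'$ be at distance $\ell-2$ from $x$ on $C$. The connected graph $W-u$ contains a neighbor of $x'$, so there is a path $R$ from $x'$ to some $y\in V(B-u)$ with all internal vertices in $W-V(B)$. In the network $(B,\{u\},y)$, only $b$ can be $(k-2)$-deficient. Lemma~\ref{lem:paths} therefore gives a $(k-2)$-run of $(u,y)$-paths in $B$.

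Close these paths with $R$, the edge $xu$, and an arc of $C$ between $x$ and $x'$. The arc of length $\ell-2$ yields cycles of weights $h,\dots,h+k-3$ for some $h$, and the arc of length $\ell+2$ yields weights $h+2,\dots,h+k-1$. As $k\ge4$, all of $h,\dots,h+k-1$ occur.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main-proofs}

\begin{proposition}\label{prop:block}
Let $k\ge4$, and let $G$ be a $2$-connected bipartite graph in which every vertex other than some vertex $c$ has degree at least $k$. Then $G$ has $k$ cycles of consecutive even lengths or is isomorphic to a graph in $\cE_k$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:four} and~\ref{lem:six}, we may assume that the color classes $U,U'$ of $G$ satisfy $|U|\le|U'|$ and $|U|\le k$. Then $|U|=k$, and every vertex of $U'\setminus\{c\}$ is adjacent to all of $U$. If $|U'|=k$, the same holds with the classes exchanged, so $G\cong K_{k,k}$. Otherwise $G\cong H_{k,|U'|;t}$, where $t=d_G(c)\ge2$ if $c\in U'$, and $t=k$ if $c\in U$.
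\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In an end-block of $G$, all vertices but at most one keep their degree. Hence each end-block is $2$-connected and satisfies the hypothesis of Proposition~\ref{prop:block}. If some end-block is not isomorphic to a graph in $\cE_k$, then (i) holds and (ii) fails. Otherwise the cycle lengths in the end-blocks are precisely $4,6,\dots,2k$. Then (i) holds if and only if some other block contains a $(2\bmod2k)$-cycle, that is, if and only if (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The case $k=2$ is Theorem~\ref{thm:small}(a). For $k\ge3$, let $H$ be a spanning bipartite subgraph of $G$ with as many edges as possible. Each vertex keeps at least half of its edges, since otherwise changing its color would give more edges. So $\delta(H)\ge k$. If $k\ge4$, either alternative of Theorem~\ref{thm:main} provides the required cycle in $H$. If $k=3$, then $H$ has a $(0\bmod3)$-cycle and a $(1\bmod3)$-cycle by Theorem~\ref{thm:small}(b) and~(c), because the Petersen graph is not bipartite. Their lengths are even, and hence congruent to $0$ and $4$ modulo $6$.
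\end{proof}

\end{document}
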